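\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[utf8]{inputenc}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Skew{\R^{n\times n}_{\mathrm{skew}}}
\newcommand\dx{\,dx}
\newcommand\one{\mathbf{1}}
\newcommand\calB{\mathcal{B}}
\newcommand\calD{\mathcal{D}}
\newcommand\calF{\mathcal{F}}
\newcommand\calG{\mathcal{G}}
\newcommand\calT{\mathcal{T}}
\newcommand\calW{\mathcal{W}}
\newcommand\calX{\mathcal{X}}
\newcommand\calY{\mathcal{Y}}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE Rigidity estimates for incompatible fields\\[1mm] with rotations of bounded variation}\\[5mm]
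Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
We prove that a matrix-valued field whose curl is a bounded measure is close to a field of rotations of bounded variation. The variation of the rotations is bounded by the mass of the curl alone, and the $L^p$ error by the $L^p$ distance from $\SO(n)$ alone. This estimate and the corresponding Korn inequality hold in every dimension and for all $1<p<\infty$. They imply the known critical estimates with a constant rotation, and extend them to the whole Lorentz scale.
\end{minipage}
\end{center}

\section{Introduction}

By the theorem of Friesecke, James and M\"uller \cite{FJM}, a gradient which is close in $L^p$ to the set of rotations is comparably close to a single rotation. Korn's inequality says the same for the space $\Skew$ of antisymmetric matrices. In a crystal with dislocations the elastic strain $\beta$ is not a gradient, and one only controls the mass of the measure $\Curl\beta$. There is then still a rotation $R_0$ such that
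\begin{equation}\label{CG}
\|\beta-R_0\|_{L^{1^*}(\Omega)}\le C\left(\|\dist(\beta,\SO(n))\|_{L^{1^*}(\Omega)}+|\Curl\beta|(\Omega)\right),
\end{equation}
where $1^*:=n/(n-1)$. This was proved by M\"uller, Scardia and Zeppieri \cite{MSZ} for $n=2$ and by Conti and Garroni \cite{CG} for $n\ge3$.

Estimate \eqref{CG} treats the incompatibility as an error. It gives little information on a polycrystal, where the elastic energy is small but the dislocations produce large changes of orientation. It is also false for exponents larger than $1^*$, as one sees by taking one rotation in a small ball and another one outside. We show that both limitations disappear if the rotation is allowed to depend on the point, and that the two terms on the right-hand side then decouple.

Throughout, $\Omega\subset\R^n$ is a bounded, connected, open set with Lipschitz boundary, $n\ge2$, and $(\Curl\beta)_{ilm}:=\partial_m\beta_{il}-\partial_l\beta_{im}$. Matrices and tensors carry the Euclidean norm. For $1<p_0\le p_1<\infty$ we let $\calF=\calF(p_0,p_1)$ be the class of functions $\Phi:(0,\infty)\to(0,\infty)$ such that $\Phi(t)/t^{p_0}$ is nondecreasing and $\Phi(t)/t^{p_1}$ is nonincreasing, and we set $\Phi(0):=0$.

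\begin{theorem}\label{rigidity}
Let $1<p_0\le p_1<\infty$. There is $C=C(\Omega,p_0,p_1)$ with the following property. If $\beta\in L^1(\Omega;\R^{n\times n})$ and $\Curl\beta$ is a bounded measure, then there is $R\in BV(\Omega;\SO(n))$ such that
\begin{equation}\label{mainBV}
|DR|(\Omega)\le C|\Curl\beta|(\Omega)
\end{equation}
and
\begin{equation}\label{mainLp}
\|\beta-R\|_{L^p(\Omega)}\le C\|\dist(\beta,\SO(n))\|_{L^p(\Omega)}\qquad\text{for all }p\in[p_0,p_1].
\end{equation}
More generally, the same field $R$ satisfies
\begin{equation}\label{mainPhi}
\int_\Omega\Phi(|\beta-R|)\dx\le C\int_\Omega\Phi(\dist(\beta,\SO(n)))\dx\qquad\text{for all }\Phi\in\calF.
\end{equation}
\end{theorem}

\begin{theorem}\label{korn}
Under the same assumptions there is $A\in BV(\Omega;\Skew)$ such that, for all $\Phi\in\calF$,
\begin{equation}
|DA|(\Omega)\le C|\Curl\beta|(\Omega),\qquad
\int_\Omega\Phi(|\beta-A|)\dx\le C\int_\Omega\Phi(|\beta+\beta^T|)\dx.
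\end{equation}
\end{theorem}

The Sobolev--Poincar\'e inequality in $BV$ turns these statements into estimates with a constant matrix. The case $r=1^*$ below is \eqref{CG} and its linear version.

\begin{corollary}\label{lorentz}
For $\beta$ as above there are $R_0\in\SO(n)$ and $A_0\in\Skew$ such that, for every $r\in[1,\infty]$ and with $C=C(\Omega,r)$,
\begin{align*}
\|\beta-R_0\|_{L^{1^*,r}(\Omega)}&\le C\left(\|\dist(\beta,\SO(n))\|_{L^{1^*,r}(\Omega)}+|\Curl\beta|(\Omega)\right),\\
\|\beta-A_0\|_{L^{1^*,r}(\Omega)}&\le C\left(\|\beta+\beta^T\|_{L^{1^*,r}(\Omega)}+|\Curl\beta|(\Omega)\right).
\end{align*}
\end{corollary}

The range of exponents in Theorem \ref{rigidity} is optimal. Indeed, if $\Curl\beta=0$ then $R$ is constant, and \eqref{mainLp} is the rigidity estimate for gradients. This fails for $p=1$ by \cite{CFM}, and for $p=\infty$ because of the spirals $x\mapsto\exp(\varepsilon\log|x|\,W)x$ with $W\in\Skew$. The field $R$ that we construct depends on the interval $[p_0,p_1]$; we do not prove that one field serves for all of $(1,\infty)$ at once.

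The other extreme case of Theorem \ref{rigidity}, in which $\beta$ takes values in $\SO(n)$ and therefore $R=\beta$, is due to Lauteri and Luckhaus \cite{LL}, see also \cite{NM} for regular fields. They approximate $\beta$ by rotations which are constant on the cubes of a uniform grid, with bounds in which the distance from $\SO(n)$, the curl and the mesh size appear together. Related compactness results with limits in $BV(\Omega;\SO(n))$ are used in \cite{KLLR,FGS}, and Theorem \ref{rigidity} is a quantitative form of such compactness.

The linear version of \eqref{CG} is proved in \cite{GLP} for $n=2$ and in \cite{CG} for $n\ge3$. There are variants with mixed growth \cite{Gin}, with other linear maps in place of the symmetric part \cite{GLN}, and with several wells \cite{ARS,CS}. In these estimates the curl remains an additive error term. The proofs in \cite{GLP,MSZ,CG} rest on the inequalities of Bourgain and Brezis \cite{BB}. For $n\ge3$ the div-curl inequality used in \cite{CG} is known in Lorentz spaces \cite{HS,Sto}, so Corollary \ref{lorentz} is mainly of interest for $n=2$, where that inequality is false.

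Our proof does not use the Bourgain--Brezis inequalities. We mollify $\Curl\beta$ on a geometric sequence of scales and follow the growth of the $L^1$ norm. Where the norm hardly grows, the curl has an almost constant direction. This dichotomy is borrowed from Ayoush, Stolyarov and Wojciechowski \cite{ASW} and Stolyarov \cite{Sto}. In our setting a constant direction forces $\beta$ to be almost one-dimensional, so that the $(n-1)$-dimensional density of the curl grows at most by a factor which is independent of the ratio between the scales (Lemma \ref{flat}). This is what allows us to reach every $p<\infty$. We then count the cubes on which the oscillation of $\beta$ exceeds a scale-dependent threshold, as Cohen, Dahmen, Daubechies and DeVore \cite{CDDD} do for $BV$ functions, and build $R$ from these cubes.

\section{Proof of the results}

We treat both theorems together. Let $K$ be either $\SO(n)$ or $\Skew$, set $g:=\dist(\beta,K)$ and $\mu:=\Curl\beta$, and extend $\beta$, $g$ and $\mu$ by zero outside $\Omega$. Until the end of Lemma \ref{decomp} we fix $\Phi\in\calF$ with
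\[
E:=|\mu|(\Omega)+\int_\Omega\Phi(g)\dx<\infty.
\]
The function $\varphi(t):=\Phi(t)/t$, $\varphi(0):=0$, is an increasing bijection of $[0,\infty)$, and
\begin{equation}\label{growth}
\lambda^{p_0-1}\varphi(t)\le\varphi(\lambda t)\le\lambda^{p_1-1}\varphi(t)\qquad\text{for }\lambda\ge1.
\end{equation}
We fix $q$ with $1<q<\min\{p_0,1^*\}$ and set $\sigma:=n/q-n+1>0$. An integer $L\ge200n$ will be chosen in \eqref{choiceL}, depending only on $n$ and $p_1$. Constants denoted by $c$ depend only on $n$. Constants denoted by $C$ may depend on $\Omega$, $p_0$, $p_1$, $q$ and $L$, but not on $\beta$ or $\Phi$.

Cubes are parallel to the axes, and $\lambda Q$ is the concentric dilate of $Q$. We write $Mf(x):=\sup_{S\ni x}\fint_S|f|$ and $f^\#(x):=\sup_{S\ni x}\fint_S|f-\fint_Sf|$, with suprema over cubes. We shall use three known facts.
\begin{itemize}
\item[(a)] If $S$ is a cube and $y\in W^{1,1}(S;\R^n)$, then there is $F\in K$ with $\|Dy-F\|_{L^q(S)}\le C\|\dist(Dy,K)\|_{L^q(S)}$. This is geometric rigidity, or Korn's inequality, in $L^q$, see \cite{FJM,CDM}.
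\item[(b)] If a sublinear operator $T$ is bounded on $L^{r_0}(\R^n)$ and $L^{r_1}(\R^n)$, with $1<r_0<p_0\le p_1<r_1<\infty$, then $\int\Phi(|Tf|)\le C\int\Phi(|f|)$. This is Marcinkiewicz's argument: one integrates the bound $|\{|Tf|>t\}|\le C\int\min\{|f/t|^{r_0},|f/t|^{r_1}\}$ against $\Phi'(t)\,dt$.
\item[(c)] If $f$ is bounded and has compact support, then $\int\Phi(|f|)\le C\int\Phi(f^\#)$. This follows by integrating in the same way the Fefferman--Stein inequality $|\{M_df>2t,\ f^\#\le\kappa t\}|\le2^n\kappa|\{M_df>t\}|$ for the dyadic maximal function $M_d$ \cite[Theorem~3.4.4]{Gra}, with $\kappa$ small.
\end{itemize}

For $k\in\Z$ let $\ell_k:=L^{-k}$, and let $\calD_k$ be the family of cubes $\ell_k(z+[0,1)^n)$, $z\in\Z^n$, which we call cubes of generation $k$. The letters $P$ and $Q$ denote such cubes, and $\sum_Q$ runs over all generations. For $Q\in\calD_k$ we set $\ell_Q:=\ell_k$ and $Q^*:=13Q$. A \emph{successor} of $Q$ is a cube $P\in\calD_{k+1}$ contained in $3Q$. With $d(x):=\dist(x,\R^n\setminus\Omega)$ and $\Omega_k:=\{d>\ell_k\}$, we call $Q\in\calD_k$ \emph{interior} if $Q^*\subset\Omega_k$.

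Fix a radial probability density $\rho\in C_c^\infty(B_{1/2})$ which is positive on $\overline B_{1/4}$. Let $\rho_k(x):=\ell_k^{-n}\rho(x/\ell_k)$, and let $\eta_k:=\rho_k*\rho_{k+1}*\cdots$ be the infinite convolution of these probability measures. Then $\eta_k=\rho_k*\eta_{k+1}$ belongs to $C_c^\infty(B_{\ell_k})$, and $|D^i\eta_k|\le c\ell_k^{-n-i}$ for $i\le2$. We define
\[
\beta_k:=\eta_k*\beta,\qquad \mu_k:=\eta_k*(\one_{\Omega_k}\mu),\qquad \delta_k:=\rho_k*|\mu_{k+1}|-|\mu_k|,
\]
and the measures $\lambda_k:=\one_{\Omega_{k+1}\setminus\Omega_{k-1}}|\mu|$ and $\nu_k:=|\delta_k|\dx+\lambda_k$. Thus $\nu_k$ records the mass of the curl which becomes visible in passing from scale $\ell_k$ to scale $\ell_{k+1}$. For every set $U$ which is a cube or a ball, or a neighbourhood of one,
\begin{equation}\label{onestep}
\int_U|\mu_{k+1}|\dx\le\int_{U'}\rho_k*|\mu_{k+1}|\dx\le\int_{U'}|\mu_k|\dx+\nu_k(U'),\qquad U':=U+B_{\ell_k/2}.
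\end{equation}
If $Q\in\calD_k$ is interior and $j\ge k$, then $\mu_j=\Curl\beta_j=\rho_j*\mu_{j+1}$ on $11Q$.

To each $Q\in\calD_k$ we associate the numbers
\begin{align*}
\theta(Q)&:=\ell_k^{1-n}\int_Q|\mu_k|\dx,&
s(Q)&:=\ell_k^{1-n}\sum_{j\ge k}L^{-\sigma(j-k)}\nu_j(Q^*),\\
\Theta(Q)&:=\ell_k^{1-n}\int_{11Q}|\mu_k|\dx,&
G(Q)&:=\sup_{S\supset Q^*}\Big(\fint_Sg^q\dx\Big)^{1/q},
\end{align*}
where $S$ runs over all cubes containing $Q^*$. The threshold $\tau_Q=\tau_k$ is defined by $\ell_k\varphi(\tau_k)=1$. By \eqref{growth} we have $L^{1/(p_1-1)}\le\tau_{k+1}/\tau_k\le L^{1/(p_0-1)}$, and
\begin{equation}\label{threshold}
|Q|\Phi(t)\le\ell_Q^{n-1}t\quad\text{for }0\le t\le\tau_Q,\text{ with equality for }t=\tau_Q.
\end{equation}
The function $G^*:=(M(g^q))^{1/q}$ satisfies $G(Q)\le G^*$ on $Q^*$, and by (b)
\begin{equation}\label{Gstar}
\int_{\R^n}\Phi(G^*)\dx\le CE.
\end{equation}

\begin{lemma}\label{sums}
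For every $\kappa>0$,
\begin{equation}
\sum_Q\ell_Q^{n-1}s(Q)\le CE,\qquad
\sum_{Q:\,G(Q)>\kappa\tau_Q}\ell_Q^{n-1}G(Q)\le C_\kappa E.
\end{equation}
\end{lemma}
\begin{proof}
Since $\rho_k*\mu_{k+1}=\mu_k+\eta_k*(\one_{\Omega_{k+1}\setminus\Omega_k}\mu)$, we have $\delta_k\ge-\eta_k*\lambda_k$. Moreover $\sum_k\lambda_k=2|\mu|$, and $\mu_k=0$ for very negative $k$, so that $\sum_{k<N}\int\delta_k\dx=\|\mu_N\|_{L^1}\le|\mu|(\Omega)$. Therefore
\begin{equation}\label{sumnu}
\sum_k\nu_k(\R^n)\le7|\mu|(\Omega),
\end{equation}
which gives the first bound. As $\ell_k^{-1}=\varphi(\tau_k)$, the second sum is at most
\[
\int_{\R^n}G^*(x)\sum_{k:\,\kappa\tau_k<G^*(x)}\ell_k^{-1}\dx\le2\int_{\R^n}G^*\varphi(G^*/\kappa)\dx\le C_\kappa E.\qedhere
\]
\end{proof}

Next we prove a local rigidity estimate with the subcritical exponent $q$. Its point is that mass which is visible only at much smaller scales enters with a small weight. For an interior cube $Q$ let $R_Q\in K$ be a minimizer in
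\[
a(Q):=\min_{F\in K}\Big(\fint_{7Q}|\beta-F|^q\dx\Big)^{1/q}.
\]

\begin{lemma}\label{local}
Every interior cube satisfies $a(Q)\le C(\Theta(Q)+s(Q)+G(Q))$.
\end{lemma}
\begin{proof}
Let $Q\in\calD_k$ and $j\ge k$. The vector field
\[
V^j(x):=\frac{x}{n|B_1|\,|x|^n}\int_{|z|>|x|}\rho_j(z)\,dz
\]
is supported in $B_{\ell_j/2}$, obeys $\|V^j\|_{L^q}\le C\ell_j^\sigma$, and $\dive V^j+\rho_j$ is the Dirac mass at the origin. Hence, on $7Q$,
\begin{align*}
(\beta_{j+1}-\beta_j)_{il}&=\sum_mV^j_m*\partial_m(\beta_{j+1})_{il}\\
&=\sum_mV^j_m*(\mu_{j+1})_{ilm}+\partial_l\sum_mV^j_m*(\beta_{j+1})_{im}.
\end{align*}
So $\beta_{j+1}-\beta_j$ differs from a gradient by a field whose norm in $L^q(7Q)$ is at most $C\ell_j^\sigma\int_{8Q}|\mu_{j+1}|$. By the homotopy formula of Poincar\'e's lemma, $\beta_k$ differs on $7Q$ from a gradient by a field bounded by $C\ell_k\sup_{7Q}|\mu_k|\le C\ell_k^{1-n}\int_{8Q}|\mu_{k+1}|$. Iterating \eqref{onestep} gives
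\[
\int_{8Q}|\mu_{j+1}|\dx\le\int_{11Q}|\mu_k|\dx+\sum_{i=k}^j\nu_i(Q^*).
\]
We add these fields and recall that $\beta_j\to\beta$ in $L^1$. This yields $\beta=Dy+Z$ on $7Q$, with $y\in W^{1,1}$ and
\[
\|Z\|_{L^q(7Q)}\le C\sum_{j\ge k}\ell_j^\sigma\int_{8Q}|\mu_{j+1}|\dx\le C\ell_k^{n/q}(\Theta(Q)+s(Q)).
\]
It remains to apply (a) to $y$, using $\dist(Dy,K)\le g+|Z|$.
\end{proof}

For a general measure, $\Theta$ can grow by a factor $L^{n-1}$ from one generation to the next. The following lemma replaces this factor by one which does not depend on $L$.

\begin{lemma}\label{flat}
There are $c_0=c_0(n)\ge1$ and constants $C_1\ge1$, $\varepsilon\in(0,\infty]$, independent of $\beta$ and $\Phi$, such that $h(Q):=\min\{\Theta(Q),\varepsilon\}$ satisfies
\begin{align}
h(P)&\le c_0h(Q)+C_1(s(Q)+G(Q)),\label{flat1}\\
\Theta(Q)&\le C(h(Q)+s(Q)+G(Q))\label{flat2}
\end{align}
for every cube $Q$ and every successor $P$ of $Q$.
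\end{lemma}
\begin{proof}
Let $Q\in\calD_k$ and $\ell:=\ell_k$. If $Q$ is not interior, then $d\le(1+13\sqrt n)\ell\le\ell_{k-1}$ on $Q^*$, so that $|\mu|(Q^*\cap\Omega_{k+1})=\lambda_k(Q^*)$. Hence $\Theta(Q)\le s(Q)$ and $\Theta(P)\le L^{n-1}s(Q)$, and both assertions hold. From now on $Q$ is interior. Let $x_0$ be the centre of $P$, and set $B:=B_{\ell/8}(x_0)$ and $\varrho:=|\mu_{k+1}|$. By \eqref{onestep},
\[
Y:=\int_B\varrho\dx\le\ell^{n-1}(\Theta(Q)+s(Q)).
\]

First we show that $\mu_{k+1}$ has an almost constant direction in $B$. Choose $x_1\in B$ with $|\delta_k(x_1)|\le\fint_B|\delta_k|$, and a unit tensor $\Xi$, antisymmetric in the last two indices, with $\Xi\cdot\mu_k(x_1)=|\mu_k(x_1)|$. Then
\[
\delta_k(x_1)=\int\rho_k(x_1-x)\,(\varrho-\Xi\cdot\mu_{k+1})(x)\dx.
\]
The integrand is nonnegative, and $\rho_k(x_1-x)\ge\ell^{-n}/c$ for $x\in B$. Therefore $X:=\int_B(\varrho-\Xi\cdot\mu_{k+1})\dx\le c\ell^{n-1}s(Q)$. From $|\mu_{k+1}-\varrho\,\Xi|^2=2\varrho(\varrho-\Xi\cdot\mu_{k+1})$ we obtain
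\begin{equation}\label{direction}
\int_B|\mu_{k+1}-\varrho\,\Xi|\dx\le(2XY)^{1/2}\le L^{-n}Y+C\ell^{n-1}s(Q).
\end{equation}

Next we linearize. Set $U:=R_Q$ if $K=\SO(n)$, and $U:=I$ if $K=\Skew$. Let $W$ be the antisymmetric part of $U^T\beta$, and let $e:=\sym(U^T\beta)-I$ in the first case and $e:=\sym\beta$ in the second one. In both cases, with $U^T$ acting on the first index,
\[
U^T\mu_{k+1}=\Curl(\eta_{k+1}*W)+\Curl(\eta_{k+1}*e)\qquad\text{in }B.
\]
Let $(\Lambda T)_{ilm}:=\frac12(T_{ilm}-T_{lim}-T_{mil})$. Every smooth antisymmetric field $W'$ satisfies the classical identity $\partial_mW'_{il}=(\Lambda\Curl W')_{ilm}$. If $T$ is antisymmetric in the last two indices, then $T_{ilm}=(\Lambda T)_{ilm}-(\Lambda T)_{iml}$, and so $|\Lambda T|\ge|T|/2$. We can thus pick $i,l$ such that the vector $b$ with components $b_m:=(\Lambda(U^T\Xi))_{ilm}$ obeys $1/(2n)\le|b|\le c$. By \eqref{direction}, the scalar function $f:=\eta_{k+1}*W_{il}$ satisfies $Df=\varrho\,b+Z$ in $B$, where
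\begin{equation}\label{oneD}
\int_B|Z|\dx\le cL^{-n}Y+C\ell^{n-1}\Big(s(Q)+\fint_{7Q}|e|\dx\Big).
\end{equation}

This implies that $\varrho$ is almost invariant under translations orthogonal to $b$. To see this, let $r:=6\sqrt n\,\ell/L\le\ell/32$, so that $11P\subset B_r(x_0)$. Take $\chi\in C_c^\infty(B_{2r}(x_0);[0,1])$ with $\chi=1$ on $B_r(x_0)$ and $|D\chi|\le c/r$. For $z\perp b$ with $|z|<\ell/16$, the function $\chi^z:=\chi(\cdot-z)$ is supported in $B$. Integrating by parts twice, for $t\in[0,1]$,
\[
\frac d{dt}\int\chi^{tz}\partial_bf\dx=-\int\partial_z\chi^{tz}\,\partial_bf\dx=-\int\partial_b\chi^{tz}\,\partial_zf\dx.
\]
Since $\partial_zf=z\cdot Z$ and $\partial_bf=|b|^2\varrho+b\cdot Z$, it follows that
\[
\int\chi\varrho\dx\le\int\chi^z\varrho\dx+cL\int_B|Z|\dx.
\]
The average of $\chi^z(x)$ over the $(n-1)$-dimensional disc of admissible $z$ is at most $(32r/\ell)^{n-1}=cL^{1-n}$. We average, insert \eqref{oneD}, and divide by $(\ell/L)^{n-1}$. The result is
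\begin{equation}\label{almost}
\Theta(P)\le c\,\Theta(Q)+C\Big(s(Q)+\fint_{7Q}|e|\dx\Big).
\end{equation}
If $K=\Skew$, then $|e|=g$ and the lemma holds with $\varepsilon=\infty$.

Let finally $K=\SO(n)$. Every rotation $F$ obeys $\sym F-I=-\frac12(F-I)^T(F-I)$. Applying this to a rotation closest to $R_Q^T\beta$ gives $|e|\le g+2|\beta-R_Q|^2$. We also have $|e|\le|\beta-R_Q|$. Since $1<q<2$, these bounds and Lemma \ref{local} yield
\[
\fint_{7Q}|e|\dx\le CG(Q)+C\min\{a(Q),a(Q)^q\}\le C(s(Q)+G(Q)+\Theta(Q)^q).
\]
Hence \eqref{almost} becomes $\Theta(P)\le c\,\Theta(Q)+C_1(s(Q)+G(Q)+\Theta(Q)^q)$. We define $\varepsilon$ by $C_1\varepsilon^{q-1}=1$ and set $c_0:=c+1$. Then \eqref{flat1} follows if $\Theta(Q)\le\varepsilon$, and otherwise $h(P)\le\varepsilon=h(Q)$. From $|\beta|\le\sqrt n+g$ and $\mu_k=\Curl\beta_k$ on $11Q$ we get $\Theta(Q)\le C(1+G(Q))$, which implies \eqref{flat2}.
\end{proof}

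We now fix $L$ as the smallest integer with
\begin{equation}\label{choiceL}
L\ge200n\qquad\text{and}\qquad L\ge2(c_0+1+2^{n+1})^{p_1-1}.
\end{equation}

\begin{lemma}\label{packing}
We have
\begin{equation}
\sum_Q|Q|\,\Phi\big(\min\{\Theta(Q)+s(Q),\tau_Q\}\big)\le CE.
\end{equation}
\end{lemma}
\begin{proof}
Let $\gamma:=1/(2p_1)$ and $\omega(t):=\min\{t,t^{-\gamma}\}$, and set
\[
m(Q):=\ell_Q^{n-1}\theta(Q),\qquad H(Q):=h(Q)+C_1G(Q),\qquad t_Q:=\ell_Q\varphi(H(Q)).
\]
By Lemma \ref{flat} there is $C_2$ such that, for every successor $P$ of $Q$,
\begin{gather}
H(P)\le c_0H(Q)+C_1s(Q)+C_1G(P),\label{H1}\\
\theta(Q)\le\Theta(Q)\le C_2(H(Q)+s(Q)).\label{H2}
\end{gather}

\emph{Step 1.} We prove that
\begin{equation}\label{gain}
\sum_Qm(Q)\,\omega(t_Q)\le CE.
\end{equation}
The increasing function $\psi(t):=1-(1+t)^{-\gamma}$ satisfies $0\le\psi(t)\le\min\{1,t\}$ and $\psi(t)-\psi(t/2)\ge\gamma\omega(t)/8$. Let $J_k:=\sum_{Q\in\calD_k}m(Q)\psi(t_Q)$, and let $\psi^+(Q)$ be the maximum of $\psi(t_P)$ over the successors $P$ of $Q$. If $x\in Q\in\calD_k$ and $\rho_k(x-z)\neq0$, then $z$ lies in a successor of $Q$. By Fubini's theorem,
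\begin{equation}\label{flux}
J_{k+1}\le\sum_{Q\in\calD_k}\psi^+(Q)\int_Q\rho_k*|\mu_{k+1}|\dx\le\sum_{Q\in\calD_k}m(Q)\psi^+(Q)+\nu_k(\R^n).
\end{equation}
We call $Q$ \emph{regular} if $C_1s(Q)\le H(Q)$ and $C_1G(P)\le2^{n+1}H(Q)$ for all its successors $P$. In this case \eqref{H1}, \eqref{growth} and \eqref{choiceL} give $t_P\le t_Q/2$, and so $\psi^+(Q)\le\psi(t_Q)-\gamma\omega(t_Q)/8$. We sum \eqref{flux} over $k$, using \eqref{sumnu} and the fact that $J_k$ is nonnegative and vanishes for very negative $k$. This gives
\[
\frac\gamma8\sum_{Q\text{ regular}}m(Q)\omega(t_Q)\le7|\mu|(\Omega)+\sum_{Q\text{ not regular}}m(Q)\psi^+(Q).
\]
It remains to bound the sum of $m(Q)(\psi^+(Q)+\omega(t_Q))$ over the cubes which are not regular.

If $C_1s(Q)>H(Q)$, this term is at most $2m(Q)\le C\ell_Q^{n-1}s(Q)$ by \eqref{H2}, and Lemma \ref{sums} applies. Otherwise, let $P$ be a successor of $Q$ with maximal $G(P)$, so that $C_1G(P)>2^{n+1}H(Q)$. By \eqref{H1} and \eqref{H2}, the numbers $\theta(Q)$, $H(Q)$ and $H(P')$, for all successors $P'$ of $Q$, are at most $CG(P)$. Consequently
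\[
m(Q)(\psi^+(Q)+\omega(t_Q))\le C|P|\,\Phi(G(P)).
\]
Let $\hat P$ be the cube of the previous generation which contains $P$. If a cube $S$ contains $\hat P^*$, then $2S$ contains $Q^*$. Hence $G(\hat P)\le2^nG(Q)$, and therefore $G(P)>2G(\hat P)$. Along the cubes which contain a given point $x$, the value of $G$ is nondecreasing in the generation and bounded by $G^*(x)$. Summing a geometric series, we get
\[
\sum_{P:\,G(P)>2G(\hat P)}\Phi(G(P))\one_P\le2\Phi(G^*).
\]
Each $P$ is a successor of $3^n$ cubes, so \eqref{Gstar} completes the proof of \eqref{gain}.

\emph{Step 2.} Let $\calX$ be the family of cubes with $\theta(Q)>11^{-n}\tau_Q/2$. We prove that
\begin{equation}\label{countX}
\sum_{Q\in\calX}\ell_Q^{n-1}\tau_Q\le CE.
\end{equation}
Let $\calY$ be the family of those $Q\in\calX$ for which $\max\{2C_2s(Q),G(Q)\}\le\theta(Q)$. By Lemma \ref{sums},
\[
\sum_{Q\in\calX\setminus\calY}\ell_Q^{n-1}\sqrt{\tau_Q\theta(Q)}\le C\sum_{Q\in\calX\setminus\calY}m(Q)\le CE.
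\]
For $Q\in\calY$ we have $\theta(Q)/(2C_2)\le H(Q)\le(1+C_1)\Theta(Q)$. Since $t_Q=\varphi(H(Q))/\varphi(\tau_Q)$, this gives $1/C\le t_Q\le C(\Theta(Q)/\tau_Q)^{p_1}$, and hence $\sqrt{\tau_Q/\Theta(Q)}\le C\omega(t_Q)$. By Young's inequality, for every $\kappa>0$,
\[
\ell_Q^{n-1}\sqrt{\tau_Q\theta(Q)}\le\kappa\,\ell_Q^{n-1}\sqrt{\tau_Q\Theta(Q)}+\frac C\kappa m(Q)\omega(t_Q).
\]
Among the $11^n$ cubes of the same generation which form $11Q$, one with maximal $\theta$ belongs to $\calX$. Therefore
\[
\sum_{Q\in\calY\cap\calD_k}\sqrt{\Theta(Q)}\le11^{3n/2}\sum_{Q\in\calX\cap\calD_k}\sqrt{\theta(Q)}.
\]
These sums are finite because $\mu_k$ has compact support. With $\kappa:=11^{-3n/2}/2$ we can absorb the term containing $\Theta$ in each generation. Then \eqref{gain} gives $\sum_{\calX}\ell_Q^{n-1}\sqrt{\tau_Q\theta(Q)}\le CE$, which implies \eqref{countX}.

\emph{Step 3.} By \eqref{threshold} and Lemma \ref{sums}, $\sum_Q|Q|\Phi(\min\{s(Q),\tau_Q\})\le CE$. Since $\Theta$ is a sum of $11^n$ values of $\theta$, it suffices to bound the sum of the terms $|Q|\Phi(\min\{\theta(Q),\tau_Q\})$. The cubes with $\theta(Q)\le2C_2s(Q)$ are covered by the estimate for $s$. All others satisfy $\theta(Q)\le2C_2H(Q)$, by \eqref{H2}. If in addition $H(Q)\le\tau_Q$, then $t_Q\le1$ and
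\[
|Q|\Phi(\theta(Q))=m(Q)\,\ell_Q\varphi(\theta(Q))\le Cm(Q)\omega(t_Q),
\]
so \eqref{gain} applies. If instead $H(Q)>\tau_Q$, then either $C_1G(Q)>\tau_Q/2$, or $11Q$ contains a cube of $\calX$ of the same generation. The term is at most $\ell_Q^{n-1}\tau_Q$, and we conclude by Lemma \ref{sums} and \eqref{countX}.
\end{proof}

We can now split $\beta$ into a part of bounded variation and a remainder.

\begin{lemma}\label{decomp}
There is $v\in BV(\Omega;\R^{n\times n})$ such that
\begin{equation}
|Dv|(\Omega)+\int_\Omega\Phi(|\beta-v|)\dx\le C_*E,\qquad C_*=C_*(\Omega,p_0,p_1).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: good and bad cubes.} An interior cube is \emph{good} if $a(Q)\le\tau_Q$ and \emph{bad} otherwise; we call the two families $\calG$ and $\calB$. Two cubes $Q,Q'$ are \emph{adjacent} if their generations differ by at most one and $2Q\cap2Q'\ne\emptyset$. Each cube has at most $C$ adjacent ones, and these have comparable sides and thresholds. Let $\calW$ be the family of interior cubes adjacent to a cube which is not interior. For $Q\in\calW$ we have $\ell_Q<d\le C\ell_Q$ on $Q^*$, so the cubes $Q^*$, $Q\in\calW$, have bounded overlap. Let $a^*:=\sup_{Q\in\calG}a(Q)\one_{Q^*}$, with $a^*:=0$ if $\calG$ is empty. We claim that, for every $k$,
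\begin{gather}
\sum_{Q\in\calB}\ell_Q^{n-1}\tau_Q+\sum_{Q\in\calB\cap(\calW\cup\calD_k)}\ell_Q^{n-1}a(Q)\le CE,\label{bad}\\
\int_{\R^n}\Phi(a^*)\dx\le CE.\label{good}
\end{gather}
By Lemma \ref{local}, a bad cube satisfies $\tau_Q<a(Q)\le CG(Q)$ or $\tau_Q<a(Q)\le C(\Theta(Q)+s(Q))$. For cubes of the first kind both sums in \eqref{bad} are controlled by Lemma \ref{sums}. For cubes of the second kind the first sum is controlled by \eqref{threshold} and Lemma \ref{packing}. For the second sum we use $\ell_Q^{n-1}\Theta(Q)\le|\mu|(Q^*)$, the bounded overlap, and Lemma \ref{sums}. Finally, a good cube obeys $a(Q)\le C\min\{\Theta(Q)+s(Q),\tau_Q\}+CG^*$ on $Q^*$, so \eqref{good} follows from Lemma \ref{packing} and \eqref{Gstar}.

For each $k$ let $(\xi_Q)_{Q\in\calD_k}$ be a smooth nonnegative partition of unity on $\R^n$, with $\supp\xi_Q\subset2Q$ and $|D^i\xi_Q|\le c\ell_k^{-i}$ for $i\le2$. Let $\chi_k$ and $\kappa_k$ be the sums of $\xi_Q$ over the bad and the good cubes of $\calD_k$, respectively, and let $\zeta_k:=\chi_k+\kappa_k$. Then $\zeta_k=0$ for very negative $k$, and $\zeta_k=1$ on any compact subset of $\Omega$ for large $k$. Successors of interior cubes are interior, so $\zeta_{k+1}=1$ on $\supp\zeta_k$. With $\Delta_k:=\beta_{k+1}-\beta_k$ we define
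\[
v_N:=\sum_{k<N}\chi_k\Delta_k,\qquad w_N:=\sum_{k<N}\kappa_k\Delta_k,\qquad u:=\sum_k(\zeta_k-\zeta_{k-1})\beta_k.
\]
The first two fields are smooth with compact support in $\Omega$, and the last sum is locally finite in $\Omega$. Summation by parts gives
\begin{equation}\label{split}
\beta_N=u+v_N+w_N
\end{equation}
on any compact subset of $\Omega$, for large $N$. If $Q\in\calD_k$ is interior, $j\in\{k,k+1\}$ and $i\le2$, the definition of $a(Q)$ implies
\begin{equation}\label{smooth}
\sup_{2Q}|D^i(\beta_j-R_Q)|\le C\ell_Q^{-i}a(Q),\qquad\int_{2Q}|\beta-\beta_j|\dx\le C|Q|\,a(Q).
\end{equation}

\emph{Step 2: estimate of $v_N$.} We have
\[
Dv_N=\sum_{k<N}\Delta_k\otimes D\chi_k+\sum_{k<N}(\chi_{k-1}-\chi_k)D\beta_k+\chi_{N-1}D\beta_N.
\]
If $D\chi_k(x)\neq0$, then $0<\chi_k(x)<1$, so $x\in2Q\cap2Q'$ for some $Q,Q'\in\calD_k$ with $Q\in\calB$ and $Q'\notin\calB$. If $\chi_{k-1}(x)\ne\chi_k(x)$, the same holds with $Q,Q'\in\calD_{k-1}\cup\calD_k$. In both cases we estimate the corresponding term at $x$ by \eqref{smooth}. If $Q'$ is good, it is at most $Ca(Q')/\ell_{Q'}\le C\tau_Q/\ell_Q$. If $Q'$ is not interior, then $Q\in\calW$ and we use the bound $Ca(Q)/\ell_Q$. The last term in $Dv_N$ is bounded by the sum of $C\one_{2Q}\,a(Q)/\ell_Q$ over $\calB\cap\calD_{N-1}$. By \eqref{bad},
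\begin{equation}\label{vN}
\int_\Omega|Dv_N|\dx\le CE.
\end{equation}

\emph{Step 3: estimate of $w_N$.} Let $\calT$ be the family of good cubes adjacent to a cube which is not good, and let $f:=a^*+\sum_{Q\in\calT}a(Q)\one_Q$. By the bounded overlap of $\calW$, we have $f\le Ca^*+\sum_{\calT\setminus\calW}\tau_Q\one_Q$. The thresholds grow geometrically with the generation, and every cube in $\calT\setminus\calW$ is adjacent to a bad one. Thus \eqref{threshold}, \eqref{bad} and \eqref{good} give
\begin{equation}\label{fbound}
\int_{\R^n}\Phi(f)\dx\le C\int_{\R^n}\Phi(a^*)\dx+C\sum_{Q\in\calT\setminus\calW}|Q|\Phi(\tau_Q)\le CE.
\end{equation}

We show that $w_N^\#\le CMf$. Let $S$ be a cube with side in $(\ell_{k+1},\ell_k]$, and let $x\in S$. If $j<k$, $Q\in\calG\cap\calD_j$ and $2Q$ meets $S$, then $x\in Q^*$ and $a(Q)\le Mf(x)$. By \eqref{smooth}, $|D(\kappa_j\Delta_j)|\le CMf(x)/\ell_j$ on $S$. So the sum of the terms of $w_N$ with $j<k$ has oscillation at most $CMf(x)$ on $S$. If $k<N$, the remaining terms are
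\[
\sum_{j=k}^{N-1}\kappa_j\Delta_j=\kappa_k(\beta-\beta_k)+\sum_{j=k+1}^{N-1}(\kappa_j-\kappa_{j-1})(\beta-\beta_j)-\kappa_{N-1}(\beta-\beta_N).
\]
As in Step 2, $\kappa_j-\kappa_{j-1}$ vanishes outside the cubes $2Q$ with $Q\in\calT\cap(\calD_{j-1}\cup\calD_j)$. By \eqref{smooth}, the $L^1(S)$ norm of the right-hand side is at most $C\sum|Q|a(Q)$, where $Q$ runs over the good cubes in $\calT\cup\calD_k\cup\calD_{N-1}$ with $\ell_Q\le\ell_k$ and $2Q\cap S\ne\emptyset$. These cubes lie in $5LS$, so the sum is at most $C\int_{5LS}f\le C|S|\,Mf(x)$. This proves the claim. From (c), (b) and \eqref{fbound} we conclude that
\begin{equation}\label{wN}
\int_\Omega\Phi(|w_N|)\dx\le CE.
\end{equation}

\emph{Step 4: the boundary layer $u$.} Since $\zeta_k=1$ on $\supp\zeta_{k-1}$, we have $\zeta_k-\zeta_{k-1}=(1-\zeta_{k-1})\zeta_k$ and $D\zeta_k=(1-\zeta_{k-1})D\zeta_k$. Summing by parts, $Du$ is the sum over all interior cubes of the fields
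\[
F_Q:=(1-\zeta_{k-1})(\xi_QD\beta_k-\Delta_k\otimes D\xi_Q),\qquad Q\in\calD_k.
\]
The field $F_Q$ vanishes unless $Q\in\calW$. It is supported in $2Q$, and $|F_Q|+\ell_Q|DF_Q|\le Ca(Q)/\ell_Q$ by \eqref{smooth}.

As $\Omega$ is Lipschitz, there are $\delta>0$, finitely many $\vartheta_i\in C_c^\infty(\R^n)$ with $\sum_i\vartheta_i=1$ on $\Omega$, and vectors $z_i$ such that $d(x+tz_i)\ge\delta t$ for all $x\in\Omega\cap\supp\vartheta_i$ and $t\in[0,1]$. Then $u=u_0+\sum_{Q\in\calW}u_Q$ in $\Omega$, where
\[
u_0(x):=\sum_i\vartheta_i(x)u(x+z_i),\qquad u_Q(x):=-\sum_i\vartheta_i(x)\int_0^1F_Q(x+tz_i)z_i\,dt.
\]
Only $t\le C\ell_Q$ contributes to the last integral, because $d\le C\ell_Q$ on $2Q$. Hence, for some constant $C_3$,
\begin{equation}\label{atoms}
|u_Q|+\ell_Q|Du_Q|\le Ca(Q)\one_{C_3Q}\qquad\text{in }\Omega.
\end{equation}
Since $\Omega$ is connected, any two points of $\{d\ge\delta\}$ are joined by a path of length at most $C$ in a fixed compact set $\Omega'\subset\Omega$. At most $C$ cubes $Q\in\calW$ have $2Q\cap\Omega'\ne\emptyset$, and their sides are at least $1/C$. Let $Q_0$ maximize $a$ among them, and let $\bar u$ be the value of $u$ at a point of $\{d\ge\delta\}$. Then $|u_0-\bar u|+|Du_0|\le Ca(Q_0)$. We add $u_0-\bar u$ to $u_{Q_0}$, which preserves \eqref{atoms} with larger constants, and obtain $u=v'+w'$ with
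\[
v':=\bar u+\sum_{Q\in\calW\cap\calB}u_Q,\qquad w':=\sum_{Q\in\calW\cap\calG}u_Q.
\]
By \eqref{atoms} and \eqref{bad}, $v'\in W^{1,1}(\Omega)$ and $\int_\Omega|Dv'|\le CE$. Moreover $|w'|\le CTa^*$, where $Tf_1:=\sum_{Q\in\calW}\one_{C_3Q}\fint_Qf_1$. The bounded overlap of $\calW$ gives $|\int f_2\,Tf_1|\le C\int|f_1|\,Mf_2$, so by the usual duality argument (cf.\ \cite{Boj}) $T$ is bounded on $L^r$ for $1<r<\infty$. Then (b) and \eqref{good} give $\int_\Omega\Phi(|w'|)\le CE$.

To conclude, by \eqref{vN} there is a subsequence along which $v_N\to v''$ and $\beta_N\to\beta$ in $L^1(\Omega)$ and almost everywhere, with $|Dv''|(\Omega)\le CE$. Let $v:=v'+v''$. By \eqref{split}, $\beta-v=w'+\lim w_N$ almost everywhere, and the assertion follows from \eqref{wN} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Let $K=\SO(n)$. First we separate the two terms in Lemma \ref{decomp}. Set $I(\Phi):=\int_\Omega\Phi(g)\dx$, and let $\calF_0$ be the family of convex $\Phi\in\calF$ with $I(\Phi)<\infty$. Every $\Phi\in\calF$ is comparable to the convex function $\int_0^t\varphi=\int_0^1\Phi(tr)\,dr/r$, which belongs to $\calF$ and lies between $\Phi(t)/p_1$ and $\Phi(t)/p_0$. So it suffices to consider $\Phi\in\calF_0$; if this family is empty, any constant $R$ will do. Define
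\begin{gather*}
\mathcal V:=\{v\in BV(\Omega;\R^{n\times n}):|Dv|(\Omega)\le2C_*|\mu|(\Omega)\},\\
J_\Phi(v):=\int_\Omega\Phi(|\beta-v|)\dx-2C_*I(\Phi).
\end{gather*}
The set $\mathcal V$ and the functionals $J_\Phi$ are convex, and the sublevel sets of $J_\Phi$ in $\mathcal V$ are compact in $L^1$. For $\alpha>0$ we apply Lemma \ref{decomp} to $\lambda\Phi\in\calF$, with $\lambda:=(|\mu|(\Omega)+\alpha)/(I(\Phi)+\alpha)$. This gives $v$ with $|Dv|(\Omega)\le2C_*(|\mu|(\Omega)+\alpha)$ and $J_\Phi(v)\le2C_*\alpha$. Letting $\alpha\to0$, compactness in $BV$ and Fatou's lemma show that
\begin{equation}\label{nonempty}
\mathcal V_\Phi:=\{v\in\mathcal V:J_\Phi(v)\le0\}\ne\emptyset\qquad\text{for every }\Phi\in\calF_0.
\end{equation}

Next we show, by a minimax argument, that the compact sets $\mathcal V_\Phi$ have a common point. It is enough to treat finitely many $\Phi_1,\dots,\Phi_N\in\calF_0$. The set
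\[
\Gamma:=\{y\in\R^N:\text{there is }v\in\mathcal V\text{ with }J_{\Phi_i}(v)\le y_i\text{ for all }i\}
\]
is closed and convex, its coordinates are bounded below, and it is nonempty by \eqref{nonempty} for $\sum_i\Phi_i$. If $0\notin\Gamma$, there is $\lambda\in\R^N$ with $\lambda\cdot y\ge1$ on $\Gamma$. As $\Gamma+[0,\infty)^N\subset\Gamma$, all $\lambda_i$ are nonnegative. Increasing them slightly, we may assume that they are positive and that $\lambda\cdot y\ge1/2$ on $\Gamma$. This contradicts \eqref{nonempty} for $\sum_i\lambda_i\Phi_i\in\calF_0$. Hence there is
\begin{equation}\label{common}
v\in\bigcap_{\Phi\in\calF_0}\mathcal V_\Phi.
\end{equation}

It remains to project $v$ onto $\SO(n)$. Choose $\delta=\delta(n)>0$ and a bounded Lipschitz map $\Pi:\R^{n\times n}\to\R^{n\times n}$ which agrees with the nearest-point projection on the $2\delta$-neighbourhood of $\SO(n)$. By the coarea formula there is $t\in(\delta,2\delta)$ such that the perimeter in $\Omega$ of $U:=\{\dist(v,\SO(n))<t\}$ is at most $|Dv|(\Omega)/\delta$. We set $R:=\Pi(v)$ on $U$ and $R:=I$ on $\Omega\setminus U$. Then $|DR|(\Omega)\le c|Dv|(\Omega)$, and
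\[
|\beta-R|\le|\beta-v|+c\dist(v,\SO(n))\le c(|\beta-v|+g).
\]
This proves \eqref{mainBV} and \eqref{mainPhi}, and \eqref{mainLp} is the case $\Phi(t)=t^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{korn}]
The argument leading to \eqref{common} applies without change to $K=\Skew$. We let $A$ be the antisymmetric part of $v$, so that $|DA|\le|Dv|$ and $|\beta-A|\le|\beta-v|+g$, where $g=\frac12|\beta+\beta^T|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lorentz}]
We apply Theorem \ref{rigidity} with fixed $p_0<1^*<p_1$. Let $D_f(t):=t\,|\{|f|>t\}|^{1/1^*}$, so that the norm of $f$ in $L^{1^*,r}$ is equivalent to that of $D_f$ in $L^r(dt/t)$. Using \eqref{mainPhi} with $\Phi(z):=\min\{(z/t)^{p_0},(z/t)^{p_1}\}$ we find
\[
|\{|\beta-R|>t\}|\le C\sum_{j\in\Z}\min\{2^{jp_0},2^{jp_1}\}\,|\{g>2^jt\}|.
\]
Hence $D_{\beta-R}(t)\le C\sum_j2^{-\alpha|j|}D_g(2^jt)$ with $\alpha:=\min\{1-p_0/1^*,p_1/1^*-1\}>0$, and therefore $\|\beta-R\|_{L^{1^*,r}}\le C\|g\|_{L^{1^*,r}}$. Let $\bar R$ be the average of $R$. By the Poincar\'e inequality and the embedding of $BV(\Omega)$ in $L^{1^*,1}(\Omega)$ \cite{Alv},
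\[
\|R-\bar R\|_{L^{1^*,r}(\Omega)}\le C\|R-\bar R\|_{L^{1^*,1}(\Omega)}\le C|DR|(\Omega).
\]
A rotation $R_0$ closest to $\bar R$ obeys $|R_0-\bar R|\le\fint_\Omega|R-\bar R|\le C|DR|(\Omega)$, and the first estimate follows from \eqref{mainBV}. For the second one we use Theorem \ref{korn} in the same way, and let $A_0$ be the average of $A$.
\end{proof}

\end{document}
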